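\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary construction of almost Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An almost Steiner system with parameters $t$, $k$, and $n$ is a family of
$k$-subsets of an $n$-set that covers each $t$-subset once or twice. Ferber,
Hod, Krivelevich and Sudakov showed that, for fixed $k>t\ge2$, such systems
exist for all large $n$ and can be taken to have asymptotically minimum size.

We give a short proof of this result from first principles. It invokes no
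packing theorem, concentration inequality, martingale or differential equation.
The main step is a resampling argument, which shows that a simple random packing
procedure treats different $t$-sets almost independently.
\end{abstract}

\section{Introduction}

Fix integers $n>k>t\ge2$ and a set $\Lambda$ of nonnegative integers. A
$k$-uniform hypergraph $(X,\cF)$ with $|X|=n$ is called a
\emph{$t$-$(n,k,\Lambda)$-design} if, for each $t$-set $A\subset X$, the number
of edges containing $A$ lies in $\Lambda$. The choice $\Lambda=\{1\}$ gives the
classical \emph{Steiner systems} (see~\cite{Handbook}), and $\Lambda=\{0,1\}$
gives \emph{partial Steiner systems}.

A Steiner system can exist only if $n$ satisfies certain divisibility
conditions. That these conditions suffice for large $n$ is a deep theorem of
Keevash~\cite{Keevash14}, of which further proofs appear
in~\cite{DP,GKLO,Keevash24}. Approximate versions require no divisibility. The
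first of them was conjectured by Erd\H{o}s and Hanani~\cite{EH} and proved by
R\"odl~\cite{Rodl}.

\begin{thm}[R\"odl]\label{thm:rodl}
For fixed $k>t\ge2$, some $t$-$(n,k,\{0,1\})$-design leaves only $o(n^t)$ of the
$t$-sets uncovered.
\end{thm}

Adding an arbitrary edge through each uncovered $t$-set produces a covering of
nearly minimum size, but may cover some $t$-sets many times. Ferber, Hod,
Krivelevich and Sudakov~\cite{FHKS} showed that no $t$-set has to be covered
more than twice. Our purpose is to give a simple proof of their result.

\begin{thm}[Ferber, Hod, Krivelevich and Sudakov]\label{thm:main}
Fix $k>t\ge2$. A $t$-$(n,k,\{1,2\})$-design exists for all sufficiently large
$n$. Moreover, it can be chosen to have $(1+o(1))\binom nt/\binom kt$ edges.
\end{thm}

The proof in~\cite{FHKS} has two phases. The first takes a partial Steiner
system whose uncovered $t$-sets form a hypergraph with polynomially small
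degrees. For its existence the reader is referred to Grable's
analysis~\cite{Grable} of the R\"odl nibble. The second phase covers these
$t$-sets by another partial Steiner system, using random sublists and
Talagrand's inequality. Keevash~\cite{Keevash24} gives self-contained versions
of both steps, by a martingale analysis of the clique removal process and a
random greedy covering algorithm. Packings with small uncovered degrees were
also obtained by Alon and Yuster~\cite{AY} and by Martin~\cite{Martin}.

We keep the two phases of~\cite{FHKS} and prove both in full, without assuming
Theorem~\ref{thm:rodl}. A constant-factor bound on the uncovered degrees turns
out to be enough, and we do not prove the polynomial one. The first phase is
then a nibble with a bounded number of rounds. Its analysis is the main point of
this note: we do not track the uncovered hypergraph from round to round, and a
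single resampling argument (Claim~\ref{clm:fresh}) shows both that few $t$-sets
remain and that they are well spread. The second phase is a direct count.

Several ideas come from earlier work. Deciding the fate of one $t$-set by
exploring its surroundings is the approach of Spencer~\cite{Spencer} to
Theorem~\ref{thm:rodl}; see also~\cite{GKPS,RT}, and~\cite{Keevash26} for a
recent use of exploration and coupling. Spencer compares the exploration with a
branching process and solves a differential equation, whereas we only compare
the procedure with a copy of itself. Bounding an upper tail by sampling a few
random terms, as in Claim~\ref{clm:degree}, is an idea used by Impagliazzo and
Kabanets~\cite{IK}. Finishing a nibble with a tool like
Lemma~\ref{lem:transversal} below is standard in graph colouring.

\section{Preliminaries}

The \emph{leave} of a partial Steiner system $(X,\cF)$ is the family of
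$t$-subsets of $X$ that lie in no edge. Throughout, $k$ and $t$ are fixed, $n$
is large, and
\[
q=\binom kt,\qquad D=\binom{n-t}{k-t}.
\]
Thus a $k$-set has $q$ subsets of size $t$, and a $t$-set lies in $D$ sets of
size $k$.

\paragraph{Independent transversals.}
Our only tool is the following lemma, which goes back to Alon~\cite{Alon} with a
different constant. We include the counting proof of Wanless and Wood~\cite{WW},
which follows a method of Rosenfeld~\cite{Rosenfeld}.

\begin{lem}\label{lem:transversal}
Let $d>0$, and let $G$ be a graph of maximum degree at most $d$ whose vertices
are partitioned into classes of size at least $4d$. Then some independent set of
$G$ contains one vertex from each class.
\end{lem}

\begin{proof}
For a set $I$ of classes, let $N(I)$ count the independent sets consisting of
one vertex from each class in $I$. Since $N(\varnothing)=1$, it suffices to
show, by induction on $|I|$, that $N(I\cup\{V\})\ge2d\,N(I)$ for every class
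$V\notin I$.

There are $|V|N(I)$ ways to add a vertex of $V$ to a set counted by $N(I)$. If
the result is not independent, it contains an edge from $V$ to some $W\in I$.
There are at most $d|V|$ such edges, and by induction each lies in at most
$N(I\setminus\{W\})\le N(I)/(2d)$ of the results. Hence
$N(I\cup\{V\})\ge|V|N(I)/2\ge2d\,N(I)$.
\end{proof}

\section{Proof of the main result}

Fix $0<\eps\le1/(16q^2)$. Every $o(1)$ term below tends to zero at a rate
depending only on $k$, $t$, and $\eps$, and \emph{almost surely} means with
probability $1-o(1)$.

\subsection{Outline}

The two phases are as follows.
\begin{enumerate}[label=\Roman*.]
\item Find a partial Steiner system $(X,\cF)$ whose leave $\cL$ satisfies:
\begin{itemize}
\item[$(\clubsuit)$] every $(t-1)$-set lies in at most $\eps n$ members of
$\cL$.
\end{itemize}
\item Choose a $k$-set $C_A\supset A$ for each $A\in\cL$, so that
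$|C_A\cap C_B|<t$ whenever $A\ne B$.
\end{enumerate}
The family $\cF'=\{C_A:A\in\cL\}$ is then a partial Steiner system covering
$\cL$, so $(X,\cF\cup\cF')$ is a $t$-$(n,k,\{1,2\})$-design. Since
$|\cF|\le\binom nt/q$ and, by $(\clubsuit)$,
\[
|\cF'|=|\cL|\le\frac{\eps n}{t}\binom n{t-1}\le2\eps\binom nt,
\]
this design has at most $(1+2q\eps)\binom nt/q$ edges. Any covering has at least
$\binom nt/q$ edges, and $\eps$ may be arbitrarily small, so
Theorem~\ref{thm:main} follows.

\medskip

For Phase~I we use a random procedure with $r=\lceil2(16/\eps)^q\rceil$ rounds.
Give each $k$-set $r$ coins, one per round, all independent and each showing
heads with probability $1/D$. A $k$-set is \emph{active in round $i$} if its
$i$th coin shows heads. Start with the empty system. In round $i$, add each
$k$-set $C$ such that
\begin{itemize}
\item $C$ is active in round $i$, and no other $k$-set active in round $i$
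shares a $t$-subset with $C$;
\item no $t$-subset of $C$ was covered in an earlier round.
\end{itemize}
This always produces a partial Steiner system. Let $\cL_i$ be its leave after
$i$ rounds. By symmetry,
\[
p_i=\Pr[A\in\cL_i]
\]
is the same for all $t$-sets $A$, and $1=p_0\ge p_1\ge\dots\ge p_r$.

We will see that learning the fate of a few $t$-sets barely affects the fate of
another one. Applied to the $t$-subsets of a $k$-set, this forces $p_i$ to
decrease. Applied to a random sample of the $t$-sets through a given
$(t-1)$-set, it gives $(\clubsuit)$. Phase~II will follow from
Lemma~\ref{lem:transversal}.

\subsection{Details}

Call a $k$-set \emph{active} if it is active in some round. Form a graph on the
$t$-sets by joining two of them if they lie in a common active $k$-set. The
\emph{ball} $\cB_A$ consists of the $t$-sets within distance $r+1$ of $A$ in
this graph. It is \emph{small} if $|\cB_A|\le n^{1/3}$.

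To \emph{explore} $A$ is to reveal all the coins of every $k$-set that contains
a $t$-set within distance $r$ of $A$. We do this by breadth-first search, so the
coins already revealed determine which coin is revealed next. Consequently,
given the outcome of any sequence of explorations, the unrevealed coins are
still independent and have their original distribution.

Exploring $A$ determines $\cB_A$. It also determines, for each $i\le r$, whether
$A\in\cL_i$. Indeed, this event is decided by the coins of the $k$-sets
containing $A$ or a neighbour of $A$, together with the knowledge of which of
$A$ and its neighbours lie in $\cL_{i-1}$. By induction on $i$, it is decided by
the coins of the $k$-sets that contain a $t$-set within distance $i$ of $A$.

We first check that a ball is unlikely to meet a given small family.

\begin{claim}\label{clm:balls}
Almost surely all balls are small. Moreover, if $\Gamma$ is a fixed family of at
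most $\sqrt n$ $t$-sets and $A\notin\Gamma$, then almost surely
$\cB_A\cap\Gamma=\varnothing$.
\end{claim}

\begin{proof}
Let $m=\lceil\ln n\rceil$. A given $t$-set lies in $m$ or more active $k$-sets
with probability at most $\binom Dm(r/D)^m\le(er/m)^m=o(n^{-t})$. So almost
surely our graph has maximum degree at most $qm$, and then every ball has at
most $(qm+1)^{r+1}\le n^{1/3}$ members.

Now let $B\ne A$ be a $t$-set. By exchanging a vertex of $B\setminus A$ with a
vertex outside $A\cup B$, we see that permutations of $X$ fixing $A$ map $B$ to
at least $n-2t$ different sets. By symmetry, therefore,
\[
\Pr[\cB_A\text{ is small and contains }B]\le\frac{n^{1/3}}{n-2t}.
\]
The sum of these bounds over $B\in\Gamma$ is $o(1)$.
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{clm:fresh}
Explore some $t$-sets and condition on the outcome. Suppose that the union
$\Gamma$ of their balls has at most $\sqrt n$ members. Then, for every $t$-set
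$A\notin\Gamma$ and every $i\le r$, the conditional probability that $A\in\cL_i$
is $p_i+o(1)$.
\end{claim}

\begin{proof}
Call a $k$-set \emph{old} if its coins have been revealed. Every old set
contains a member of $\Gamma$, and if it is active then all its $t$-subsets
belong to $\Gamma$.

Create a second experiment by tossing the coins of the old sets afresh and
keeping all other coins. Under our conditioning, the second experiment has the
original, unconditioned distribution. So in it $A\in\cL_i$ has probability
exactly $p_i$, and by Claim~\ref{clm:balls} the ball $\cB'_A$ of $A$ almost
surely misses $\Gamma$.

Suppose that $\cB'_A\cap\Gamma=\varnothing$, and let $C$ be an old set whose
coins are inspected when $A$ is explored in the second experiment. Then $C$
contains a member of $\cB'_A$, which is not in $\Gamma$, so $C$ is inactive in
the first experiment. It is inactive in the second one too, since otherwise all
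its $t$-subsets, including a member of $\Gamma$, would lie in $\cB'_A$. Thus all
coins of $C$ show tails in both experiments. The coins of the sets that are not
old agree by construction. Hence the exploration of $A$ runs identically in the
two experiments, and they agree on whether $A\in\cL_i$.
\end{proof}

Our first application shows that a given $t$-set is likely to be covered.

\begin{claim}\label{clm:density}
We have $p_r\le\eps/4$.
\end{claim}

\begin{proof}
Fix $i<r$ and a $k$-set $C$ with $t$-subsets $A_1,\dots,A_q$. For $1\le j<q$,
explore $A_1,\dots,A_j$. By Claim~\ref{clm:balls}, almost surely their balls are
small and do not contain $A_{j+1}$. Claim~\ref{clm:fresh} then gives
\[
\Pr[A_1,\dots,A_{j+1}\in\cL_i]=p_i\Pr[A_1,\dots,A_j\in\cL_i]+o(1).
\]
So all $t$-subsets of $C$ lie in $\cL_i$ with probability $p_i^q+o(1)$. The
coins of round $i+1$ are independent of $\cL_i$, and at most $qD$ sets of size
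$k$ share a $t$-subset with $C$. Since $(1-1/D)^D\ge1/4$, the set $C$ is added
in round $i+1$ with probability at least $(p_i^q-o(1))4^{-q}/D$.

These events are disjoint for the $D$ sets $C$ containing a given $t$-set $A$,
and each implies $A\in\cL_i\setminus\cL_{i+1}$. Therefore
\[
p_i-p_{i+1}\ge(p_i/4)^q-o(1).
\]
If $p_r>\eps/4$, summing over $i$ yields
$1\ge r(\eps/16)^q-o(1)\ge2-o(1)$, a contradiction.
\end{proof}

The second application completes Phase~I.

\begin{claim}\label{clm:degree}
Almost surely $\cL_r$ satisfies $(\clubsuit)$.
\end{claim}

\begin{proof}
Fix a $(t-1)$-set $S$ and let $s=\lceil t\log_2n\rceil$. Choose
$v_1,\dots,v_s\in X\setminus S$ uniformly, independently of each other and of
the coins, and explore the sets $A_j=S\cup\{v_j\}$ in turn. Let $E_j$ be the
event that $A_1,\dots,A_j$ all lie in $\cL_r$ and have small balls.

For $0\le j<s$, condition on $v_1,\dots,v_j$ and on an outcome of the first $j$
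explorations for which $E_j$ holds. The union $\Gamma$ of the $j$ balls has at
most $sn^{1/3}\le\sqrt n$ members, so the random set $A_{j+1}$ belongs to
$\Gamma$ with probability $o(1)$. By Claims~\ref{clm:fresh}
and~\ref{clm:density}, the conditional probability of $E_{j+1}$ is at most
$\eps/4+o(1)\le\eps/2$. Hence $\Pr[E_s]\le(\eps/2)^s$.

Let $Y_S$ be the event that all balls are small and $S$ lies in more than
$\eps n$ members of $\cL_r$. Given any outcome of the coins in $Y_S$, each $A_j$
lies in $\cL_r$ independently with probability at least $\eps$. Thus
$\Pr[E_s]\ge\eps^s\Pr[Y_S]$, and so
\[
\Pr[Y_S]\le2^{-s}\le n^{-t}.
\]
There are at most $n^{t-1}$ sets $S$, so almost surely no $Y_S$ occurs. Since
almost surely all balls are small, the claim follows.
\end{proof}

Fix an outcome for which $\cL=\cL_r$ satisfies $(\clubsuit)$. It remains to
carry out Phase~II.

\begin{claim}\label{clm:cover}
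There are $k$-sets $C_A\supset A$, one for each $A\in\cL$, any two of which
share fewer than $t$ vertices.
\end{claim}

\begin{proof}
We first show that, for every $t$-set $B$,
\begin{equation}\label{eq:count}
\text{at most $2q\eps D$ of the $k$-sets containing $B$ contain a member of
$\cL\setminus\{B\}$.}
\end{equation}
List the vertices of $B$ as $x_1,\dots,x_t$, and choose $x_{t+1},\dots,x_k$ one
at a time, each uniformly among the unused vertices. This gives a uniformly
random $k$-set containing $B$. Let $J\ne\{1,\dots,t\}$ be a $t$-subset of
$\{1,\dots,k\}$, so that its largest element $j$ exceeds $t$. Given
$x_1,\dots,x_{j-1}$, there are at least $n-k\ge n/2$ choices for $x_j$. By
$(\clubsuit)$, at most $\eps n$ of them put $\{x_i:i\in J\}$ in $\cL$. A union
bound over $J$ proves~\eqref{eq:count}.

As in~\cite{FHKS}, for $A\in\cL$ let $\cS_A$ be the list of $k$-sets that
contain $A$ and no other member of $\cL$. These lists are disjoint, and
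$|\cS_A|\ge(1-2q\eps)D\ge D/2$ by~\eqref{eq:count}. Let $G$ be the graph on
their union in which two $k$-sets from different lists are adjacent if they
share a $t$-subset.

A neighbour of $C\in\cS_A$ contains some $t$-subset $B$ of $C$. It also contains
a member of $\cL\setminus\{A\}$, which is not a subset of $C$ and so differs
from $B$. Applying~\eqref{eq:count} to each of the $q$ choices of $B$, we see
that $C$ has at most $2q^2\eps D\le D/8$ neighbours.
Lemma~\ref{lem:transversal} with $d=D/8$ now provides pairwise nonadjacent sets
$C_A\in\cS_A$. This proves the claim, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
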